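# Sorting Networks on Graphs: The Cost of Sorting on Expanders and Hypercubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sorting networks that are confined to a graph $G$ with $n$ vertices: Every vertex holds one key, and every step performs comparisons and swaps along a matching. The least depth of such a network is the *sorting number* $\mathrm{st}(G)$. It is at least the *routing number* $\mathrm{rt}(G)$, the time needed for a permutation that is known in advance. Expanders are the main ingredient of the AKS network, yet even for the best bounded-degree expanders, the sorting number was only known to lie between $\Omega(\log n)$ and $O(\log^2 n)$.

We prove that
(1) random regular graphs of large constant degree have sorting number $\Theta(\log^2 n/\log\log n)$, which is the worst case among strong spectral expanders;
(2) the largest sorting number of a bounded-degree graph with routing number $\Theta(R)$ is $\Theta(R\log n/\log R)$, over the whole range of $R$;
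(3) the hypercube requires depth $\Omega(\log n\log\log n/\log\log\log n)$ even if arbitrary matchings are allowed, and it can be sorted with $O(n\log n)$ comparators in depth $\log^{1+\varepsilon}n$, but not in depth $\log^{1+o(1)}n$.

The first result closes a gap left by Banerjee, Richards, and Shinkar. The third extends a bound that Plaxton and Suel proved for shuffle-unshuffle networks. Our upper bounds carry the tiles that Fekete et al. use for multi-agent path finding over to sorting.

## 1 Introduction

Sorting by a fixed sequence of local operations is a basic task in parallel computing and in switching networks. If any two registers may be compared, the network of Ajtai, Komlós, and Szemerédi [1] sorts $n$ keys in optimal depth $O(\log n)$. In a physical machine, only neighboring registers can interact. Banerjee, Richards, and Shinkar [3] captured this by the sorting number of a graph, in analogy to the routing number of Alon, Chung, and Graham [2].

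Two general obstacles to fast sorting are known: The network must be able to route every permutation, and it must make $\Omega(n\log n)$ comparisons. On good expanders and on the hypercube, both obstacles only give a depth of $\Omega(\log n)$. Can these graphs sort as fast as they route?

For bounded-degree expanders, the bounds in [3] are $\Omega(\log n)$ and $O(\log^3 n)$. Nenadov's routing theorem [14] lowers the latter to $O(\log^2 n)$ for strong spectral expanders. For the hypercube, Plaxton and Suel [16] ruled out logarithmic depth for networks that visit the dimensions one at a time, in a restricted order.

Our upper bounds use an idea from motion planning. Fekete et al. [7] reconfigure densely packed agents in a polyomino by dividing it into *tiles*. A tile can be rearranged quickly from within, so it may be treated as a clique. They also separate the domain along short cuts into *patches* that can be processed almost independently. We use tiles as cliques to construct sorting networks. Similar patches appear in our lower bounds: If a network falls apart into almost independent patches for some time, then it makes little progress during that time.

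### 1.1 Our contributions

We answer the above question negatively for both families.

- Every connected graph of bounded degree satisfies $\mathrm{st}(G)=O(\mathrm{rt}(G)\log n/\log \mathrm{rt}(G))$ (Theorem 3).
- For every fixed degree $\Delta\ge3$, almost all $\Delta$-regular graphs require depth $\Omega(\log^2n/\log\log n)$, even to sort a tiny fraction of all inputs. All strong spectral expanders of large constant degree admit networks of this depth (Theorem 8).
- The bound of Theorem 3 is optimal for every order of magnitude of the routing number (Theorem 9).
- We prove a trade-off between depth and number of comparators for all sorting networks on the hypercube. It excludes depth $O(\log n)$ (Theorem 15).

The first three items give bounds that match up to constant factors. We do not determine the exact order of the sorting number of the hypercube.

### 1.2 Related work

**Sorting on graphs.** The closest work is that of Banerjee, Richards, and Shinkar [3]. For bounded degree, they obtain $\mathrm{st}(G)=O(\mathrm{rt}(G)\log n)$ by simulating the AKS network. They also consider partitions into $q$ subgraphs, for which they use $O(\log q)$ rounds of routing and local sorting. Our Proposition 6 refines that simulation by means of Chvátal's networks of large sorters [6]. Leighton [11] and Maggs and Vöcking [13] showed that specially designed bounded-degree machines sort in logarithmic time. Theorem 8 shows that, for sorting networks, expansion alone does not suffice.

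**Hypercubic networks.** Batcher's network [4] sorts on the hypercube in depth $O(\log^2n)$, and Leighton and Plaxton [12] achieve $2^{O(\sqrt{\log\log n})}\log n$. Plaxton and Suel proved lower bounds of $\Omega(\log^2n/\log\log n)$ for networks based on the shuffle alone [15], and of $\Omega(\log n\log\log n/\log\log\log n)$ for shuffle-unshuffle networks [16].

The second bound is listed in [3] as a bound for the hypercube. However, all operations in one step of a shuffle-unshuffle network use the same dimension, and successive steps use adjacent dimensions. The sorting number allows arbitrary matchings, and we know of no earlier proof of a superlogarithmic bound in that model.

Several of our tools have precedents. Following a class of adjacent values, and shifting the values of different subnetworks against each other, are central to [15, 16]. Kahale et al. [10] bound the size of sorting networks by counting comparators that receive different values. Our random tilings of the hypercube are the bit sampling of Indyk and Motwani [9].

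**Routing and motion planning.** Alon, Chung, and Graham [2] introduced routing via matchings, and Nenadov [14] obtained the optimal bound for strong spectral expanders. Fekete et al. [7] apply such routing to multi-agent path finding. We adopt their view of tiles as cliques, but our proofs do not depend on their theorems.

### 1.3 Preliminaries

Throughout, $G=(V,E)$ is a connected graph with $n$ vertices, $Q_d$ is the $d$-dimensional hypercube, and logarithms are binary.

**Networks.** A *step* is a matching of $G$ in which every edge is either a swap or a comparator. A *swap* exchanges the contents of its ends. A *comparator* puts the smaller of its two keys on a designated end; its *outcome* is whether it exchanges them.

It is convenient to allow empty vertices. A *network* of *depth* $T$ consists of a nonempty set $X\subseteq V$ of initially occupied vertices and a sequence of $T$ steps, such that both ends of each comparator are occupied when it is applied. The set $X_t$ of occupied vertices after $t$ steps does not depend on the values of the keys. We discard swaps between two empty vertices, so a network with $N$ keys performs at most $N$ *operations* per step.

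A *slot at time $t$* is a pair $(v,t)$ with $v\in X_t$. For an *input* $x\colon X\to\mathbb R$, we write $x(u)$ for the value that appears in slot $u$. Given an order of $X_T$, the network *sorts* $x$ if the values at time $T$ are nondecreasing in that order. A *sorting network* sorts all inputs with respect to one order.

Over all inputs, a slot at time $t$ can receive keys from at most $2^t$ initial vertices. Hence, a sorting network with $N$ keys has depth at least $\log N$. The following facts are immediate for a single comparator, and the first two extend to networks by induction.

**Observation 1.** *For inputs $x,y$ and a slot $u$, the following hold.*

*(a) If $f$ is nondecreasing, then $(f\circ x)(u)=f(x(u))$.*

*(b) If $x\le y$ on $X$, then $x(u)\le y(u)$.*

*(c) A comparator does not increase the $\ell_1$-distance between two pairs of values.*

**Labelings.** A *labeling* of a network $A$ is an integer input $\lambda$. The *gap* of a comparator is the absolute difference of the two values it receives under $\lambda$. A comparator is *split* if its gap is positive.

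Replace each split comparator by a swap if it exchanges its values under $\lambda$, and delete it otherwise. In the resulting network $A^\lambda$, a key that starts at a vertex with label $a$ only visits slots $u$ with $\lambda(u)=a$, whatever the input. Thus, $A^\lambda$ simultaneously runs one network $A_a$ for each *class* $\lambda^{-1}(a)$. The comparators of the networks $A_a$ partition the unsplit comparators of $A$.

**Lemma 2.** *If $\lambda=f\circ x$ for a nondecreasing $f$, then $A$ and $A^\lambda$ produce the same values on input $x$. If $A$ is a sorting network, then so is every $A_a$.*

*Proof.* By Observation 1(a), a split comparator has the same outcome under $x$ as under $\lambda$. This gives the first claim.

Now take an input $y$ for $A_a$. Rescale it into $[0,1)$ and extend it by zero to $X$. Then $x=\lambda+y$ satisfies $\lambda=\lfloor x\rfloor$. The output of $A_a$, shifted by $a$, is therefore a subsequence of the sorted output of $A$, taken at slots that do not depend on $y$. ∎

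**Problem statement.** We want to determine $\mathrm{st}(G)$, the least depth of a sorting network with $X=V$. Unless an occupied set is specified, networks have $X=V$. The routing number $\mathrm{rt}(G)$ is the least $R$ such that every permutation of $V$ can be realized by $R$ steps of swaps.

We use the following known bounds. By [2], $\mathrm{rt}(G)\le3n$ and $\mathrm{rt}(Q_d)\le2d-1$. By [3], a graph of maximum degree $\Delta$ satisfies
$$\mathrm{diam}(G)\le\mathrm{rt}(G)\le\mathrm{st}(G)=O(\Delta n).\tag{1}$$

## 2 Sorting with tiles

In this section, we bound the sorting number in terms of the routing number.

**Theorem 3.** *For fixed $\Delta$, every connected graph with $n\ge4$ vertices and maximum degree at most $\Delta$ satisfies*
$$\mathrm{st}(G)=O\!\left(\frac{\mathrm{rt}(G)\log n}{\log\mathrm{rt}(G)}\right).$$

We choose tiles so large that sorting one of them takes about as long as routing in all of $G$. They come from a standard decomposition of trees.

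**Lemma 4.** *A tree with maximum degree $\Delta$ and at least $k$ vertices can be partitioned into subtrees with between $k$ and $(\Delta+1)k$ vertices.*

*Proof.* Root the tree, and repeatedly cut off a minimal rooted subtree with at least $k$ vertices. It has at most $1+\Delta(k-1)\le\Delta k$ vertices. Attach the final remainder, which has fewer than $k$ vertices, to the last piece. ∎

A *layer of $M$-sorters* divides $n$ registers into groups of size at most $M$ and sorts each group. The following result is due to Chvátal for large $M$, and follows from the AKS network for bounded $M$.

**Theorem 5** (Ajtai, Komlós, and Szemerédi [1]; Chvátal [6]). *For all $2\le M\le n$, there is a fixed sequence of $O(\log n/\log M)$ layers of $M$-sorters that sorts $n$ keys. The implied constant is absolute.*

**Proposition 6.** *Let $M\ge2$, and let $V$ be partitioned into tiles with at least $2M$ vertices each. Suppose that the tiles have sorting networks of depth at most $s$, with $K$ comparators altogether. Then $G$ has a sorting network of depth $O((\mathrm{rt}(G)+s)\log n/\log M)$ with $O(K\log n/\log M)$ comparators.*

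*Proof.* We simulate the layers of Theorem 5, maintaining a bijection between registers and vertices that does not depend on the input.

Given a layer, assign its groups greedily to tiles as long as they fit. If some group is left over, every tile has fewer than $M$ free vertices, so more than $n/2$ registers have been assigned. Two such rounds therefore cover all groups.

In each round, route the assigned groups to their tiles in $\mathrm{rt}(G)$ steps. Within a tile with sorting network $A$, give every assigned group its own label, and give every other register its own label as well. Then run $A^\lambda$. By Lemma 2, this sorts each assigned group into known positions, and it moves every other register to a known position. All tiles work in parallel, using $s$ steps and at most $K$ comparators. ∎

*Proof of Theorem 3.* Let $R=\mathrm{rt}(G)$ and $M=\max\{2,\lfloor R/6\rfloor\}$. As $R\le3n$, we have $2M\le n$. Apply Lemma 4 with $k=2M$ to a spanning tree. By (1), each resulting tile has a sorting network of depth $O(\Delta^2M)=O(R)$. Proposition 6 gives the claim. ∎

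**Corollary 7.** *Bounded-degree graphs with $\mathrm{rt}(G)\ge n^{\Omega(1)}$ satisfy $\mathrm{st}(G)=\Theta(\mathrm{rt}(G))$. This includes the dual graphs of all polyominoes, as their diameter is $\Omega(\sqrt n)$.*

## 3 Tight bounds for expanders

We now show that Theorem 3 cannot be improved. The central case is that of logarithmic routing number.

**Theorem 8.** *There is a constant $\Delta_0$ such that the following hold.*

*(a) Fix $\Delta\ge3$. With probability $1-o(1)$, every network on a random $\Delta$-regular graph that sorts at least a fraction $2^{-n^{1/3}}$ of the $n!$ input permutations has depth $\Omega(\log^2n/\log\log n)$.*

*(b) Fix $\Delta\ge\Delta_0$. Every $\Delta$-regular graph whose nontrivial adjacency eigenvalues are smaller than $\Delta/72$ in absolute value has sorting number $O(\log^2n/\log\log n)$.*

*For fixed $\Delta\ge\Delta_0$, a random $\Delta$-regular graph has sorting number $\Theta(\log^2n/\log\log n)$ with probability $1-o(1)$.*

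**Theorem 9.** *There is a constant $\Delta$ such that, for all $n\ge4$ and $\log n\le R\le n$, some graph of maximum degree $\Delta$ has $\Theta(n)$ vertices, routing number $\Theta(R)$, and sorting number $\Theta(R\log n/\log R)$.*

An expander has no narrow cuts, so it cannot be divided into independent patches. However, a sorting network must also sort the $n^{1/3}$ largest keys among themselves, and these only visit a small subgraph. We cut such subgraphs into patches in Section 3.1. Section 3.2 applies this to random graphs, and Section 3.3 extends it to larger routing numbers.

### 3.1 A lower bound based on thinness

**Thin graphs.** For a positive integer $\tau$, a graph is *$(s,\tau)$-thin* if every set of $v\le s$ vertices spans at most $(1+1/\tau)v$ edges.

**Lemma 10.** *Let $H$ be a $(|V(H)|,\tau)$-thin graph of maximum degree at most $\Delta$, with edge weights $w\colon E(H)\to\{1,\dots,\tau\}$. There is a set $F$ of edges with*
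$$w(F)\le\frac{w(E(H))+|V(H)|}{\tau}$$
*such that every component of $H-F$ has at most $(\Delta+1)\tau^2$ vertices.*

*Proof.* Scan the edges in order of nonincreasing weight. Keep an edge unless this would create a component with more kept edges than vertices; otherwise, reject it. An edge is never rejected if one of its ends currently lies in a tree component.

For $1\le j\le\tau$, let $H_j$ consist of the edges of weight at least $j$. Consider a component $Z$ of $H_j$ that contains a rejected edge. Every component formed by the kept edges of $Z$, including a single vertex, is incident to a rejected edge of $Z$. Hence, none of these components is a tree, and $Z$ has exactly $|V(Z)|$ kept edges. By thinness, it has at most $|V(Z)|/\tau\le|E(Z)|/\tau$ rejected edges. Summing over $Z$ and $j$, the rejected edges have total weight at most $w(E(H))/\tau$.

Now consider a component of all kept edges that has $v>\tau^2$ vertices. Deleting at most one edge makes it a tree, which Lemma 4 divides into at most $v/\tau^2$ pieces of the required size. This deletes at most $v/\tau^2$ edges in total, each of weight at most $\tau$. Let $F$ consist of all rejected and all deleted edges. ∎

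We call the components of $H-F$ *patches*. They show that $\tau$ steps reveal only $O(\log(\Delta\tau))$ bits per key.

**Lemma 11.** *Let $G$ be $(2m\tau,\tau)$-thin with maximum degree $\Delta$. On inputs with distinct values, a network on $G$ with $m$ keys and depth at most $\tau$ has at most $(2\Delta\tau)^{21m}$ different sequences of outcomes.*

*Proof.* Let $H$ consist of all vertices that are ever occupied and all edges that carry an operation. The weight of an edge is its number of operations. Then $|V(H)|\le m(\tau+1)\le2m\tau$, and the total weight is at most $m\tau$. Lemma 10 yields a set $F$ that carries at most $3m$ operations. None of this depends on the input.

An *entry* of a patch is a slot in that patch that is either at time $0$ or an output of an operation on $F$. There are at most $m+6m=7m$ entries overall. A single patch has at most $(\Delta+1)\tau^2(\tau+1)\le4\Delta\tau^3$ entries.

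Given an input, record the outcome of every comparator on $F$. For every entry, also record the rank of its value among the distinct values at the entries of its patch. Any other slot obtains its value from earlier slots of the same patch, by staying in place, by a swap, or by a comparison. By induction on time, the record determines the rank of every slot within its patch, and thus all remaining outcomes.

There are at most $2^{3m}(4\Delta\tau^3)^{7m}\le(2\Delta\tau)^{21m}$ records. ∎

**Proposition 12.** *Let $G$ be $(2m\tau,\tau)$-thin with maximum degree $\Delta$, where $m\le n$. If a network of depth $T$ sorts at least a fraction $2^{-m}$ of the input permutations, then*
$$\left\lceil\frac T\tau\right\rceil\ge\frac{\log(m/6)}{21\log(2\Delta\tau)}.$$

*Proof.* By averaging, we can fix the placement of the $n-m$ smallest keys so that at least $2^{-m}m!\ge(m/6)^m$ placements of the remaining keys are sorted. Label the vertices of the $m$ largest keys by $1$ and all others by $0$. By Lemma 2, the network $A_1$ describes the motion of the largest keys on all these inputs.

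Two different placements that are both sorted need different bijections between the initial and final slots of $A_1$, and hence different sequences of outcomes. Divide $A_1$ into $\lceil T/\tau\rceil$ networks of depth at most $\tau$. Lemma 11 gives
$$(m/6)^m\le(2\Delta\tau)^{21m\lceil T/\tau\rceil}.$$
Taking logarithms proves the claim. ∎

### 3.2 Random regular graphs

Small subgraphs of random regular graphs are well known to be sparse. We include the calculation for the parameters we need.

**Lemma 13.** *Fix $\Delta\ge3$ and let $\tau=\lfloor\log n/(4\Delta+12)\rfloor$. With probability $1-o(1)$, a random $\Delta$-regular graph is $(\sqrt n,\tau)$-thin.*

*Proof.* It suffices to consider a uniformly random pairing of $\Delta n$ half-edges. This yields a simple graph with probability bounded away from zero, and that graph is then uniform [5].

A set of $v\le\sqrt n$ vertices violates thinness if it spans at least $v+r$ edges, where $r=\lfloor v/\tau\rfloor+1$. There are at most $2^{\Delta v}$ ways to select one half-edge from each of $v+r$ such edges. Exposing their partners one by one, each lies in the set with probability at most $\Delta v/(\Delta n-\Delta v)\le2v/n$. The expected number of violating sets of size $v$ is thus at most
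$$\left(\frac{en}{v}\right)^v2^{\Delta v}\left(\frac{2v}{n}\right)^{v+r}\le2^{(\Delta+3)v}\left(\frac2{\sqrt n}\right)^r\le\left(2n^{-1/4}\right)^r,$$
where the last inequality uses $v<\tau r$. Each $r\ge1$ arises from at most $\tau$ values of $v$, so the sum over all $v$ is $O(\tau n^{-1/4})=o(1)$. ∎

For the matching upper bound, we need fast routing.

**Theorem 14** (Nenadov [14]). *There is a constant $\Delta_1$ such that every $\Delta$-regular graph with $\Delta\ge\Delta_1$ whose nontrivial adjacency eigenvalues are smaller than $\Delta/72$ in absolute value has routing number $O(\log n)$.*

*Proof of Theorem 8.* For (a), take $\tau$ from Lemma 13 and $m=\lceil n^{1/3}\rceil$. For large $n$, we have $2m\tau\le\sqrt n$. Proposition 12 gives $\lceil T/\tau\rceil=\Omega(\log n/\log\log n)$, and $\tau=\Theta(\log n)$.

For (b), bounded degree implies diameter $\Omega(\log n)$. Hence, $\mathrm{rt}(G)=\Theta(\log n)$ by Theorem 14, and Theorem 3 applies.

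Finally, Friedman [8] showed that, with probability $1-o(1)$, all nontrivial eigenvalues of a random $\Delta$-regular graph have absolute value at most $2\sqrt{\Delta-1}+1$. This is below $\Delta/72$ for large $\Delta$. ∎

### 3.3 Arbitrary routing numbers

*Proof of Theorem 9.* Fix $\Delta\ge\Delta_0$. Choose an even number $n_0$, at least a sufficiently large constant, with $n_0/\log n_0=\Theta(n/R)$. Then $n_0=O(n)$, so we can choose an odd integer $\ell=\Theta(n/n_0)$. It satisfies $\ell\log n_0=\Theta(R)$.

By Section 3.2, there is a $\Delta$-regular graph $G_0$ on $n_0$ vertices that has routing number $O(\log n_0)$ and is $(\sqrt{n_0},\tau)$-thin, where $\tau=\Theta(\log n_0)$. Obtain $G$ by replacing every edge of $G_0$ with a path of length $\ell$. Assigning each vertex of $G$ to its nearest vertex of $G_0$ gives $n_0$ tiles of equal size $k=1+\Delta(\ell-1)/2$. Thus, $G$ has $\Theta(n)$ vertices and diameter $\Omega(R)$.

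**Routing.** As in [7], we treat pairs of adjacent tiles as cliques. A permutation defines a $k$-regular bipartite multigraph between source tiles and target tiles. By König's theorem, it decomposes into $k$ permutations of $V(G_0)$. Each of these can be routed in $O(\log n_0)$ steps on $G_0$.

Taken together, the $i$th steps of these $k$ routings ask for disjoint exchanges of keys between adjacent tiles. Partition $E(G_0)$ into at most $2\Delta-1$ matchings. For each matching, perform its exchanges within the unions of matched tiles, leaving all other keys in place. These unions are disjoint and connected, so this takes at most $6k$ steps. A final rearrangement within the tiles takes $3k$ steps. Hence, $\mathrm{rt}(G)=\Theta(k\log n_0)=\Theta(R)$.

**Sorting.** We claim that $G$ is $(\ell\sqrt{n_0},\ell\tau)$-thin. Take a subgraph with $v\le\ell\sqrt{n_0}$ vertices, and repeatedly remove vertices of degree at most one. This does not decrease the excess of edges over vertices.

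What remains is the subdivision of a possibly empty subgraph of $G_0$ with $v_0$ vertices and $e_0\ge v_0$ edges. It has $v_0+(\ell-1)e_0\ge\ell v_0$ vertices, so $v_0\le v/\ell\le\sqrt{n_0}$. Its excess is $e_0-v_0\le v_0/\tau\le v/(\ell\tau)$, which proves the claim.

Apply Proposition 12 with $m=\lceil n_0^{1/3}\rceil$ and with $\ell\tau=\Theta(R)$ in place of $\tau$. Together with $\mathrm{st}(G)=\Omega(R)$, this gives
$$\mathrm{st}(G)=\Omega\!\left(R+\frac{R\log n_0}{\log R}\right)=\Omega\!\left(\frac{R\log n}{\log R}\right),$$
because $\log n\le\log n_0+\log R+O(1)$. Theorem 3 gives the matching upper bound. ∎

## 4 Depth and comparators on the hypercube

The hypercube is far from thin, and it can sort most inputs in depth $O(\log n)$ [12]. A lower bound must therefore use inputs that are tailored to the network.

**Theorem 15.** *Let $n=2^d$.*

*(a) Every sorting network on $Q_d$ of depth $D\log n$ has*
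$$\Omega\!\left(n\log n\cdot\frac{\log\log n}{\log(D\log\log n)}\right)$$
*comparators, not counting swaps. In particular,*
$$\mathrm{st}(Q_d)=\Omega\!\left(\frac{\log n\,\log\log n}{\log\log\log n}\right).$$

*(b) For every fixed $\varepsilon>0$, there is a sorting network on $Q_d$ with depth $O(\log^{1+\varepsilon}n)$ and $O(n\log n)$ comparators.*

By (a), the exponent $1+\varepsilon$ in (b) cannot be replaced by $1+o(1)$.

In Section 4.1, we pass to an extremal network. In it, labelings with few values split few comparators, and keys from distant origins must mix. In Section 4.2, we give random offsets to the tiles of the hypercube, and show that this mixing forces split comparators at every scale.

### 4.1 Extremal networks

Fix a sorting network on $Q_d$ with all vertices occupied, depth $Dd$, and $\kappa nd$ comparators. Note that $D\ge1$. For any sorting network $A$ on $Q_d$, with an arbitrary occupied set of size $N$, depth $T$, and $K$ comparators, define
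$$\Psi(A)=\frac TD+\frac K{\kappa N}-4\log N.$$
The given network has $\Psi=-2d$. Since $\Psi\ge T/D-4d$, only finitely many networks have $\Psi\le-2d$.

From now on, $A$ denotes a minimizer of $\Psi$, with occupied set $X$ and parameters $N,T,K$. As $\Psi(A)\le-2d$, we have
$$T\ge\log N\ge d/2.\tag{2}$$

**Lemma 16.** *Let $\lambda$ be a labeling of $A$ with at most $L$ values, and let $1\le t\le T$.*

*(a) At most $4\kappa N\log L$ comparators are split.*

*(b) At most $4DN\log L/t$ keys belong to classes $a$ for which $A_a$ has no comparator in its first $t$ steps.*

*Proof.* Let $U$ and $W$ be the numbers in (a) and (b), and let $p_a$ be the fraction of keys with label $a$. For the classes in (b), remove the first $t$ steps of $A_a$ and start from its occupied set at time $t$. For all other classes, leave $A_a$ unchanged.

The resulting networks $A'_a$ are sorting networks by Lemma 2. Together, they have $K-U$ comparators. By minimality,
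$$\Psi(A)\le\sum_ap_a\Psi(A'_a)=\Psi(A)-\frac{Wt}{DN}-\frac U{\kappa N}+4\sum_ap_a\log\frac1{p_a}.$$
The last sum is at most $\log L$, which proves both claims. ∎

We deduce that the key in a typical slot has many possible origins.

**Lemma 17.** *Let $\mu$ be a labeling of $A$ with at most $L$ values. Let $B$ and $t$ be positive integers with $16D\log(16BL)\le t\le T$. For each slot $w$ at time $t$, let $S_w\subseteq X$ have at most $B$ elements.*

*Run $A$ on $x=\mu+z$, where $z$ is uniform in $[0,1)^X$. Then the expected number of slots $w$ whose key started in $S_w$ is at most $N/2$.*

*Proof.* Almost surely, all values are distinct. The *cell* of the key that starts at $i\in X$ is $\lfloor8Bx_i\rfloor$. A key is *lonely* if it is not compared with a key of the same cell during the first $t$ steps. We count lonely keys and other keys separately.

**Lonely keys.** Label each key by twice its cell, plus one if it is lonely. This labeling has at most $16BL$ values.

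Consider two keys that are compared under $x$ within the first $t$ steps. If their cells differ, their labels are ordered in the same way as their values. Otherwise, neither is lonely, and their labels agree. By induction, when $A$ is run on the labeling, each slot up to time $t$ holds the label of the key that occupies it under $x$. In particular, every comparator in these steps that receives an odd label is split. By Lemma 16(b), there are at most $4DN\log(16BL)/t\le N/4$ lonely keys.

**Other keys.** Fix $i\in X$, a slot $w$ at time $t$, and the values of all keys other than $i$. Regard $\xi=x_i$ as a real variable, and call it *generic* if it differs from the other values.

By Observation 1(a) and (b), the value $f_u(\xi)$ in any slot $u$ is nondecreasing and $1$-Lipschitz in $\xi$. Hence, $J=\{\xi:f_w(\xi)=\xi\}$ is an interval, possibly empty or unbounded. For generic $\xi$, key $i$ occupies $w$ exactly if $\xi\in J$.

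Let $x,x'$ be the inputs for two generic values $\xi,\xi'\in J$. The sum of all values changes by $\xi'-\xi$, and so does the value in $w$. By monotonicity, no other slot at time $t$ changes. Thus, every key reaches the same slot at time $t$ in both runs.

Now consider $\sum_ux(u)x'(u)$, taken over the slots at a given time. Swaps preserve this sum. By the rearrangement inequality, a comparator never decreases it, and strictly increases it if its outcomes in the two runs differ. The sum is the same at times $0$ and $t$, so all outcomes up to time $t$ agree. Therefore, key $i$ is not compared in these steps with any key whose value lies between $\xi$ and $\xi'$.

It follows that key $i$ is lonely whenever $\xi\in J$ is generic and has distance more than $1/(8B)$ from the ends of $J$. As $\xi$ is uniform on a unit interval, the probability that key $i$ occupies $w$ without being lonely is at most $1/(4B)$. There are at most $NB$ pairs $(i,w)$ with $i\in S_w$, so these keys contribute at most $N/4$ in expectation. ∎

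### 4.2 A lower bound based on random tiles

**Tile colorings.** For an integer $r\ge1$, select each of the $d$ coordinates independently with probability $1/r$. The *tiles* are the subcubes obtained by fixing the selected coordinates. Give each tile an independent fair bit. We call the resulting function $b\colon V(Q_d)\to\{0,1\}$ a *coloring of scale $r$*. For a slot $u$, we write $b(u)$ for the color of its vertex.

Adjacent vertices have different colors with probability $1/(2r)$. Vertices at distance at least $r$ have different colors with probability at least $(1-1/e)/2>1/4$.

For a time much shorter than $r$, the tiles evolve almost independently. An offset that is added to a tile therefore stays in that tile.

**Lemma 18.** *Let $\mu$ be a labeling, $h$ a positive integer, and $b$ a coloring of scale $r$. Let $\lambda$ be the labeling $\mu+hb$ on $X$, and put $\delta(u)=(\lambda(u)-\mu(u))/h$ for every slot $u$. Then $0\le\delta(u)\le1$, and for all $s\le T$,*
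$$\mathbb E\sum_{u\text{ at time }s}|\delta(u)-b(u)|\le\frac{Ns}r.$$

*Proof.* The range of $\delta$ follows from $\mu\le\lambda\le\mu+h$ and Observation 1. The sum is zero at time $0$.

Consider an operation on an edge whose ends have the same color $c$. A swap merely moves terms of the sum. A comparator commutes with adding $hc$ to both values, so it does not increase the sum by Observation 1(c).

An operation on an edge with different colors affects at most two terms, each of which lies in $[0,1]$. It thus increases the sum by at most $2$. There are at most $Ns$ operations up to time $s$, and each has different colors with probability $1/(2r)$. ∎

Some time later, keys from different tiles have mixed. Comparators with small positive gaps must account for the change.

**Lemma 19.** *In the setting of Lemma 18, let $\mu$ have at most $L$ values, let $s\ge1$ and $r=32s$, and put $B=2^s(d+1)^r$. Suppose that $16D\log(16BL)\le t\le T$. Let $g_c$ be the gap of a comparator $c$ under $\lambda$. Then*
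$$\mathbb E\sum_{\substack{c\text{ in steps }s+1,\dots,t\\ g_c\le h}}\frac{g_c}h\ge\frac N{64}.$$

*Proof.* Note that $t>s$. Let $z,z'$ be uniform in $[0,1)^X$, independent of each other and of $b$. For a slot $w$ at time $t$, consider the key that occupies $w$ on input $\mu+z$, and let $u_w$ be its slot at time $s$. Define $u'_w$ in the same way from $\mu+z'$. Both $w\mapsto u_w$ and $w\mapsto u'_w$ are bijections, and both are independent of $b$.

Fix $z'$. At most $(d+1)^r$ slots at time $s$ have distance less than $r$ from $u'_w$. Each of them can receive keys from at most $2^s$ initial vertices. Let $S_w$ be the set of all these vertices, so $|S_w|\le B$. By Lemma 17, the expected number of $w$ for which $u_w$ and $u'_w$ have distance less than $r$ is at most $N/2$. Hence,
$$\mathbb E\sum_w|b(u_w)-b(u'_w)|\ge\frac N8.$$
Applying Lemma 18 to both bijections, we obtain
$$\mathbb E\sum_w|\delta(u_w)-\delta(u'_w)|\ge\frac N8-\frac{2N}{32}=\frac N{16}.$$
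By the triangle inequality and the symmetry between $z$ and $z'$,
$$\mathbb E\sum_w|\delta(u_w)-\delta(w)|\ge\frac N{32}.\tag{3}$$

Follow the sequence of slots that a key visits from $u_w$ to $w$ on input $\mu+z$. By Observation 1(a), $\mu(u)=\lfloor(\mu+z)(u)\rfloor$ is constant along this path. Thus, $\lambda(u)$ stays within an interval of length $h$, and $h|\delta(u_w)-\delta(w)|=|\lambda(u_w)-\lambda(w)|$.

Along the path, $\lambda(u)$ can only change at a comparator $c$. If it does, it changes by exactly $g_c$, and then $g_c\le h$. Each comparator lies on two of the $N$ paths. The sum in (3) is therefore at most twice the sum in the statement. ∎

We now superimpose colorings of $q$ scales and $q$ magnitudes. This takes only $O(q)$ bits per label, but splits $\Omega(q^2)$ comparators per key.

*Proof of Theorem 15.* **Part (a).** Let
$$\rho=\lceil624D\log(d+1)\rceil,\qquad q=\left\lfloor\frac{\log(d/2)}{\log\rho}\right\rfloor.$$
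We show that $\kappa\ge q/1024$, and may assume $q\ge1$. For $1\le k\le q$ and $0\le j<q$, let $b_{k,j}$ be independent colorings, where $b_{k,j}$ has scale $32\rho^{k-1}$. Consider the labeling
$$\lambda=\sum_{k=1}^q\sum_{j=0}^{q-1}2^jb_{k,j}$$
of the extremal network $A$. This labeling, and every partial sum of it, has at most $L=4^q\le d^2$ values.

Fix $k$ and $j$, and condition on all colorings other than $b_{k,j}$. We apply Lemma 19 with
$$\mu=\lambda-2^jb_{k,j},\qquad h=2^j,\qquad s=\rho^{k-1},\qquad t=\rho^k.$$
Its hypothesis holds, since $t\le d/2\le T$ by (2), and
$$16D\log(16BL)\le16D\bigl(4+s+32s\log(d+1)+2\log d\bigr)\le624Ds\log(d+1)\le t.$$

Remove the conditioning and add the resulting $q^2$ inequalities. They all refer to gaps under the same labeling $\lambda$, and different values of $k$ refer to disjoint sets of steps. An unsplit comparator contributes nothing. A comparator with gap $g>0$ contributes at most $\sum_{j:\,2^j\ge g}g/2^j\le2$. The expected number of split comparators is thus at least $q^2N/128$.

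By Lemma 16(a), this number never exceeds $4\kappa N\log L=8\kappa Nq$. Hence, $\kappa\ge q/1024$.

Every sorting network has at least $\log(n!)$ comparators, so we also have $\kappa=\Omega(1)$. Together,
$$\kappa=\Omega(q+1)=\Omega\!\left(\frac{\log d}{\log(D\log d)}\right),$$
which is the bound on comparators. A step has at most $n/2$ comparators, so $D\ge2\kappa$. Either $D>\log d$, or the denominator above is $O(\log\log d)$. In both cases, $D=\Omega(\log d/\log\log d)$.

**Part (b).** We show by induction on $i\ge1$ that $Q_d$ has a sorting network of depth $O(d^{1+1/i})$ with $O(2^dd)$ comparators, where the constants depend on $i$. We may assume that $d$ is large. Recall that $\mathrm{rt}(Q_d)\le2d-1$.

For $i=1$, apply Proposition 6 with two-dimensional subcubes as tiles and $M=2$.

For $i>1$, use subcubes of dimension $k=\lceil d^{1-1/i}\rceil$ and $M=2^{k-1}$. By induction, these tiles can be sorted in depth $O(k^{i/(i-1)})=O(d)$, with $O(nk)$ comparators altogether. Proposition 6 yields depth $O(d^2/k)=O(d^{1+1/i})$ and $O(nk\cdot d/k)=O(nd)$ comparators. Choosing $i\ge1/\varepsilon$ completes the proof. ∎

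## 5 Conclusions and future work

On graphs of bounded degree, sorting can take longer than routing by a factor of $\Theta(\log n/\log\mathrm{rt}(G))$, and by no more. Random regular graphs of large constant degree attain the largest possible factor, $\Theta(\log n/\log\log n)$. On the hypercube, the factor is unbounded as well, whichever matchings are used.

**Other expanders.** The lower bound in Theorem 8 holds for every degree $\Delta\ge3$. The upper bound inherits the hypotheses of Theorem 14, and it extends to any bounded-degree graph with logarithmic routing number. Our lower bound uses thinness. It would be interesting to prove it for explicit families of Ramanujan graphs.

**The hypercube.** The exact order of $\mathrm{st}(Q_d)$ is not settled here. Neither is the best constant in Theorem 15(b): By part (a), it must grow at least linearly in $1/\varepsilon$, while our construction gives exponential growth.

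**Adaptive algorithms.** Both lower bounds use the fact that a class of adjacent values occupies slots that do not depend on the order within the class. They make no claim about algorithms that copy keys or choose their operations depending on the data.
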